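\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\one{\mathbf 1}
\def\ls{\lesssim}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\wI{\widetilde I_\alpha}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Criteria for Fractional Integrals Between\\
Ball Campanato-Type Function Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 47G40; Secondary 42B25, 42B35, 46E30.
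\endgraf{\it Key words and phrases.} fractional integral, Campanato-type
space, ball quasi-Banach function space, sparse family, Morrey space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be ball quasi-Banach function spaces on $\rn$ satisfying
standard maximal inequalities, and let $\alpha\in(0,n)$. With no relation
assumed between $X$ and $Y$, we give a necessary and sufficient condition
for the modified fractional integral $\wI$ to be bounded from the ball
Campanato-type function space $\cL_{Y,1,s,d_1}$ to $\cL_{X,1,s,d_2}$. If
$Y$ is a Banach space, the condition says that $X$ embeds into the
pointwise product of $Y$ and a Morrey space. For $Y=X^\beta$, we prove that
boundedness is equivalent to
$|B|^{\alpha/n}\ls\|\one_B\|_X^{(\beta-1)/\beta}$ under a scalar maximal
inequality alone, and we find the optimal range of the degree $s$. Chen,
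Jia and Yang obtained this equivalence for $\alpha<1$ and large $s$,
assuming a vector-valued maximal inequality, a maximal inequality on an
associate space, and an absolutely continuous quasi-norm. As applications,
we determine all the pairs of Morrey spaces, and all the pairs of Lebesgue
spaces with $A_\infty$ weights, for which $\wI$ is bounded.
\end{abstract}

\section{Introduction}

The space BMO of John and Nirenberg \cite{JN} and the spaces of Campanato
\cite{Ca} measure a function by how well polynomials approximate it on
balls. Beyond the range of the Hardy--Littlewood--Sobolev theorem, they are
the natural setting for the fractional integral
$$I_\alpha f(x):=\int_\rn|x-y|^{\alpha-n}f(y)\,dy,\qquad\alpha\in(0,n).$$
Their elements may grow at infinity, so a Taylor polynomial has to be
subtracted from the kernel. The resulting operator $\wI$ was studied by
Nakai \cite{Na} and, for polynomials of any degree $s$, by Jia et al.\
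\cite{JTYYZ}.

Sawano et al.\ \cite{SHYY} unified many Hardy-type spaces by attaching a
Hardy space $H_X$ to each ball quasi-Banach function space $X$. Zhang et
al.\ \cite{ZHYY} then introduced the ball Campanato-type function space
$\cL_{X,q,s,d}$ and identified it with the dual of $H_X$ under suitable
hypotheses.

Let $X^\beta$ be the $\beta$-convexification of $X$, with $\beta>1$. Chen,
Jia and Yang \cite[Theorem 3.8]{CJY} characterized the boundedness of $\wI$
from $\cL_{X^\beta,1,s,\beta d}$ to $\cL_{X,1,s,d}$ by the condition
\begin{equation}\label{ball}
|B|^{\frac\alpha n}\le C\|\one_B\|_X^{\frac{\beta-1}\beta}
\quad\text{for every ball }B.
\end{equation}
Their theorem requires $\alpha<1$, a Fefferman--Stein inequality on $X$, a
maximal inequality on an associate space, an absolutely continuous
quasi-norm, a small $d$, and a large $s$. In particular, it excludes Morrey
spaces; see \cite[Remark 4.4(i)]{CJY}. They also proved the sufficiency of
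\eqref{ball} under fewer hypotheses \cite[Theorems 3.10 and 3.13]{CJY}. For
general pairs $(X,Y)$, the results known to us are sufficient conditions on
the Hardy space side, based on extrapolation or on off-diagonal maximal
inequalities; see \cite{CJY2}, and Rocha \cite{Ro} with the references
therein.

In this article, we characterize the boundedness of $\wI$ from
$\cL_{Y,1,s,d_1}$ to $\cL_{X,1,s,d_2}$ for two unrelated spaces $X$ and
$Y$, all $\alpha\in(0,n)$, and all $d_1,d_2\in(0,1]$ (Theorem \ref{main}).
The criterion is an inequality for nonnegative dyadic step functions. For a
Banach space $Y$, it is equivalent to the embedding
$X\hookrightarrow Y\cdot M^{n/\alpha}_p$ with $p$ small, where
$M^{n/\alpha}_p$ is a Morrey space (Theorem \ref{factor}). For $Y=X^\beta$,
we show that \eqref{ball} is necessary and sufficient, for all
$\alpha\in(0,n)$, under a scalar maximal inequality alone (Theorem
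\ref{power}). The range of $s$ in this result is optimal, endpoints
included (Theorem \ref{sharp}).

Our proofs do not use Hardy spaces or their duality, which is why absolute
continuity plays no role. For the sufficiency, we split the kernel smoothly
and estimate the resulting dyadic sums either by principal cubes (see, for
instance, \cite{LN}) or by a two-scale version of the argument of Hedberg
\cite{He} and Adams \cite{Ad}. For the necessity, we test $I_\alpha$ on
randomly signed sums of bumps whose coefficients come from the Hahn--Banach
theorem.

The article is arranged in the following way. Section \ref{s2} contains the
definitions and the two maximal assumptions. In Section \ref{s3}, we first
establish basic estimates for $\wI$, then treat general pairs $(X,Y)$, and
finally the pair $(X,X^\beta)$. In Section \ref{s4}, we make the criterion
explicit for Morrey spaces and weighted Lebesgue spaces (Theorems
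\ref{morrey} and \ref{weighted}).

We end this section with some notation. Let $\mathbb Z_+:=\{0,1,\ldots\}$.
We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, balls
and coefficients involved, and $A\sim B$ if $A\ls B\ls A$. A ball $B$ has
center $x_B$ and radius $r_B$, and $tB:=B(x_B,tr_B)$. The symbol $\fint_E$
denotes the average over $E$. For $s\in\mathbb Z_+$, let $\cP_s$ be the
space of polynomials of degree at most $s$. Throughout,
$$N:=n+s+1.$$
Let $\cD$ be the set of dyadic cubes. For $Q\in\cD$ with center $x_Q$ and
edge length $\ell(Q)$, put $B_Q:=B(x_Q,\ell(Q)/2)$ and
$B_Q^*:=B(x_Q,(\sqrt n+1)\ell(Q))$. Then $B_Q\subset Q\subset B_Q^*$,
$3B_Q\subset B_Q^*$, and $B_R^*\subset B_Q^*$ whenever $R\subset Q$.

\section{Preliminaries}\label{s2}

We begin with the class of spaces introduced in \cite{SHYY}.

\begin{definition}
A quasi-normed space $X$ of measurable functions on $\rn$, whose quasi-norm
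is defined (possibly infinite) for every measurable function, is a
\emph{ball quasi-Banach function space} if
\begin{enumerate}
\item[(i)] $\|f\|_X=0$ only if $f=0$ almost everywhere;
\item[(ii)] $\|g\|_X\le\|f\|_X$ whenever $|g|\le|f|$ almost everywhere;
\item[(iii)] $\|f_m\|_X\uparrow\|f\|_X$ whenever $0\le f_m\uparrow f$
almost everywhere;
\item[(iv)] $\one_B\in X$ for every ball $B$.
\end{enumerate}
For $\beta>0$, the space $X^\beta$ is given by
$\|f\|_{X^\beta}:=\||f|^\beta\|_X^{1/\beta}$.
\end{definition}

The letters $X$, $Y$ and $Z$ always denote such spaces. An example is the
\emph{Morrey space} $M^p_r$, $0<r\le p<\infty$, with
$\|f\|_{M^p_r}:=\sup_B|B|^{1/p}(\fint_B|f|^r)^{1/r}$.

\begin{definition}\label{defL}
Let $q\in[1,\infty)$, $s\in\mathbb Z_+$ and $d\in(0,1]$. For
$f\in L^q_{\rm loc}$ and a ball $B$, put
$$\omega_q(f,B):=|B|\inf_{P\in\cP_s}\Big(\fint_B|f-P|^q\Big)^{1/q},
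\qquad\omega:=\omega_1.$$
The \emph{ball Campanato-type function space} $\cL_{X,q,s,d}$ consists of
all $f\in L^q_{\rm loc}$, taken modulo $\cP_s$, such that
$$\|f\|_{\cL_{X,q,s,d}}:=\sup
\frac{\sum_jc_j\,\omega_q(f,B_j)}{\|(\sum_jc_j^d\one_{B_j})^{1/d}\|_X}
<\infty.$$
The supremum runs over all finite families of balls $B_j$ and numbers
$c_j>0$.
\end{definition}

\begin{remark}
(i) Writing $c_j=\lambda_j/\|\one_{B_j}\|_X$ and replacing the infimum by
the minimizing polynomial, one obtains the equivalent norm used in
\cite{ZHYY,CJY}. Nothing is lost by taking $d\le1$: for $d>1$, repeating
one ball many times shows that the space is trivial.

(ii) The quantity $\omega_q(f,B)$ is a seminorm in $f$ and increases with
$q$ and with $B$. The norm $\|f\|_{\cL_{X,q,s,d}}$ increases with $q$ and
with $d$.

(iii) Taylor's formula and the equivalence of norms on $\cP_{s+1}/\cP_s$
give, for $g$ of class $C^{s+1}$ and $C^{s+2}$ respectively,
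\begin{align}
\omega_q(g,B)&\le Cr_B^N\sup_B|\nabla^{s+1}g|,\label{up}\\
\omega(g,B)&\ge C^{-1}r_B^N|\partial_1^{s+1}g(x_B)|
-Cr_B^{N+1}\sup_B|\nabla^{s+2}g|.\label{low}
\end{align}
\end{remark}

Let $\cM f(x):=\sup_{B\ni x}\fint_B|f|$ and
$\cM^{(p)}f:=[\cM(|f|^p)]^{1/p}$. We use two assumptions.

\begin{assumption}\label{scalar}
There is a $p_X\in(0,\infty)$ such that $\cM^{(p)}$ is bounded on $X$ for
every $p\in(0,p_X)$.
\end{assumption}

\begin{assumption}\label{vector}
There is a $p_Y\in(0,\infty)$ such that, for every $p\in(0,p_Y)$ and
$u\in(1,\infty)$,
$$\Big\|\Big(\sum_j[\cM f_j]^u\Big)^{1/u}\Big\|_{Y^{1/p}}
\ls\Big\|\Big(\sum_j|f_j|^u\Big)^{1/u}\Big\|_{Y^{1/p}}.$$
\end{assumption}

\begin{remark}
(i) Assumption \ref{vector} is \cite[Assumption 2.12]{CJY}. It implies
Assumption \ref{scalar} with the same index. The converse fails, for
instance for $L^p\cap L^\infty$; see \cite{SIN} for the relation between
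the two.

(ii) Under Assumption \ref{scalar}, for $p<p_X$,
\begin{equation}\label{avg}
\Big(\fint_B|F|^p\Big)^{1/p}\le\inf_B\cM^{(p)}F
\ls\frac{\|F\|_X}{\|\one_B\|_X}.
\end{equation}
Applying this to $F=\one_B$ on the ball $tB$, we get
\begin{equation}\label{doubling}
\|\one_{tB}\|_X\ls t^{n/p}\|\one_B\|_X,\qquad t\ge1.
\end{equation}

(iii) Let $Y$ satisfy Assumption \ref{vector} and let $d,\delta\in(0,1]$.
If the $U_j$ are balls or cubes, $E_j\subset U_j$, $|E_j|\ge\delta|U_j|$
and $b_j\ge0$, then
\begin{equation}\label{sets}
\Big\|\Big(\sum_jb_j^d\one_{U_j}\Big)^{1/d}\Big\|_Y
\ls\Big\|\Big(\sum_jb_j^d\one_{E_j}\Big)^{1/d}\Big\|_Y.
\end{equation}
Indeed, take $p<\min\{d,p_Y\}$ and use
$b_j^d\one_{U_j}\ls[\cM(b_j^p\one_{E_j})]^{d/p}$.
\end{remark}

A family $\cS\subset\cD$ is \emph{sparse} if there are pairwise disjoint
sets $E_S\subset S$, $S\in\cS$, with $|E_S|\ge|S|/2$. Let $\cC$ be the set
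of finitely supported nonnegative sequences $b=\{b_Q\}_{Q\in\cD}$. Our
criterion uses the following discrete form of the Banach envelope norm
(compare \cite{DRS}).

\begin{definition}
For $b\in\cC$, let
$$[b]_Y:=\inf\Big\{\sum_{i=1}^m\Big\|\sum_Qb^{(i)}_Q\one_Q\Big\|_Y:\
m\ge1,\ b=\sum_{i=1}^mb^{(i)},\ b^{(i)}\in\cC\Big\}.$$
\end{definition}

\begin{remark}\label{env}
The functional $[\cdot]_Y$ is positively homogeneous and subadditive. It is
also monotone, as one sees by rescaling a decomposition coordinatewise. We
have $[b]_Y=\|\sum_Qb_Q\one_Q\|_Y$ if $\|\cdot\|_Y$ is a norm or if $b$ has
only one nonzero term. If $\|f\|_Y+\|g\|_Y\le\|f+g\|_Y$ for all $f,g\ge0$,
then $[b]_Y=\sum_Qb_Q\|\one_Q\|_Y$. This \emph{reverse Minkowski
inequality} holds in $L^p$ of any measure when $p\le1$.
\end{remark}

\section{Fractional Integrals from $\cL_{Y,q_1,s,d_1}$ to
$\cL_{X,q_2,s,d_2}$}\label{s3}

This section has three parts. Subsection \ref{s31} collects the basic
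estimates, Subsection \ref{s32} treats general pairs, and Subsection
\ref{s33} treats $Y=X^\beta$. We fix $\alpha\in(0,n)$ and
$s\in\mathbb Z_+$.

\subsection{Basic Estimates for $\wI$}\label{s31}

\begin{definition}
Let $L^1_*$ be the set of $f$ with
$\int_\rn|f(y)|(1+|y|)^{\alpha-N}\,dy<\infty$. For $f\in L^1_*$, let
$$\wI f(x):=\int_\rn\big[|x-y|^{\alpha-n}-T(x,y)\big]f(y)\,dy,$$
where $T(\cdot,y)$ is the Taylor polynomial of degree $s$ of
$|\cdot-y|^{\alpha-n}$ at the origin if $|y|\ge1$, and $T(\cdot,y):=0$
otherwise.
\end{definition}

For bounded $x$ and large $y$, the bracket is $O(|y|^{\alpha-N})$. Hence
the integral converges almost everywhere. For $f\in C_c^\infty$, we have
$\wI f-I_\alpha f\in\cP_s$.

Call $(q_1,q_2)\in[1,\infty)^2$ \emph{admissible} if
$\frac1{q_1}-\frac1{q_2}\le\frac\alpha n$, with strict inequality when
$q_1=1$.

\begin{proposition}\label{osc}
Let $(q_1,q_2)$ be admissible and $f\in L^1_*\cap L^{q_1}_{\rm loc}$. Then
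$\wI f\in L^{q_2}_{\rm loc}$ and, for every ball $B$,
$$\omega_{q_2}(\wI f,B)\ls\sum_{k=1}^\infty2^{-kN}(2^kr_B)^\alpha\,
\omega_{q_1}(f,2^kB).$$
\end{proposition}

\begin{proof}
Let $r:=r_B$. Take $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and
$\phi=1$ on $B(0,\frac12)$. Put $\phi_k:=\phi(\cdot/(2^kr))$ and
$$K_0:=|\cdot|^{\alpha-n}\phi_0,\qquad
K_k:=|\cdot|^{\alpha-n}(\phi_k-\phi_{k-1})\quad(k\ge1).$$
Each $K_k$ is integrable and compactly supported, so
$K_k*\cP_s\subset\cP_s$. In $\omega_{q_2}(K_k*f,B)$ we may therefore
replace $f$ by $(f-P)\one_{2^{k+1}B}$, for any $P\in\cP_s$.

For $k=0$, the H\"older and Young inequalities, or the
Hardy--Littlewood--Sobolev theorem if
$\frac1{q_1}-\frac1{q_2}=\frac\alpha n$, give
$\omega_{q_2}(K_0*f,B)\ls r^\alpha\omega_{q_1}(f,2B)$. For $k\ge1$, we have
$|\nabla^{s+1}K_k|\ls(2^kr)^{\alpha-N}$, and \eqref{up} gives
$$\omega_{q_2}(K_k*f,B)\ls r^N(2^kr)^{\alpha-N}\omega(f,2^{k+1}B).$$

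The remainder $R_m:=\wI f-\sum_{k=0}^mK_k*f$ has the kernel
$|x-y|^{\alpha-n}[1-\phi_m(x-y)]-T(x,y)$. For fixed $m$ and bounded $x$,
this kernel and its $x$-derivatives up to order $s+1$ are
$O((1+|y|)^{\alpha-N})$. Thus $R_m\in C^{s+1}$. Since
$\nabla_x^{s+1}T=0$, for $x\in B$,
$$|\nabla^{s+1}R_m(x)|\ls\int_{|x-y|\ge2^{m-1}r}
|x-y|^{\alpha-N}|f(y)|\,dy,$$
with a constant independent of $m$. The right side tends to $0$ uniformly
on $B$. By \eqref{up}, $\omega_{q_2}(R_m,B)\to0$, and the proposition
follows.
\end{proof}

In particular, $\wI$ maps $\cP_s\cap L^1_*$ into $\cP_s$. So the following
definition does not depend on the choice of $P$.

\begin{definition}\label{defbdd}
We say that $\wI$ is \emph{bounded} from $\cL_{Y,q_1,s,d_1}$ to
$\cL_{X,q_2,s,d_2}$ if, for every $f\in\cL_{Y,q_1,s,d_1}$, there is a
$P\in\cP_s$ such that $f-P\in L^1_*$ and
$\|\wI(f-P)\|_{\cL_{X,q_2,s,d_2}}\ls\|f\|_{\cL_{Y,q_1,s,d_1}}$.
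\end{definition}

If $\alpha<1$, then $\cP_s\subset L^1_*$, and both the operator and the
notion of boundedness are those of \cite{CJY}. For $\alpha\ge1$, that
article iterates $\widetilde I_{\alpha/n}$, whereas we keep the integral
formula. The polynomial $P$ is supplied by the next lemma.

\begin{lemma}\label{rep}
Let $f\in L^1_{\rm loc}$ satisfy $\omega(f,B(0,2^k))=O(2^{kD})$ for
$k\in\mathbb Z_+$, where $D<N-\alpha$. Then $f-P\in L^1_*$ for some
$P\in\cP_s$.
\end{lemma}

\begin{proof}
Increasing $D$, we may assume that $D\notin\mathbb Z$. Let
$P_k=\sum_{|\gamma|\le s}\xi_{k,\gamma}x^\gamma$ be a best approximation of
$f$ in $L^1(B(0,2^k))$. Then $\int_{B(0,2^k)}|P_{k+1}-P_k|=O(2^{kD})$. By
scaling, $\xi_{k+1,\gamma}-\xi_{k,\gamma}=O(2^{k(D-n-|\gamma|)})$.

Put $\xi_\gamma:=\lim_k\xi_{k,\gamma}$ if $|\gamma|>D-n$, and
$\xi_\gamma:=\xi_{0,\gamma}$ otherwise. In both cases,
$\xi_{k,\gamma}-\xi_\gamma=O(2^{k(D-n-|\gamma|)})$. Hence
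$P:=\sum_\gamma\xi_\gamma x^\gamma$ satisfies
$\int_{B(0,2^k)}|f-P|=O(2^{kD})$. Summing over dyadic annuli gives
$f-P\in L^1_*$.
\end{proof}

Next, we pass from balls to dyadic cubes. Given finitely many balls $B_j$
and numbers $c_j>0$, put
\begin{equation}\label{data}
F:=\sum_jc_j\one_{B_j},\qquad
b_R:=\sum_{\substack{j:\ x_{B_j}\in R\\ r_{B_j}\le\ell(R)<2r_{B_j}}}c_j,
\qquad b_{Q,k}:=\sum_{R\in\cD_k(Q)}b_R,
\end{equation}
where $R,Q\in\cD$ and $\cD_k(Q)$ is the set of dyadic subcubes of $Q$ of
edge length $2^{-k}\ell(Q)$. For each $k$, the sequence $\{b_{Q,k}\}_Q$
belongs to $\cC$.

\begin{lemma}\label{disc}
For $f$ as in Proposition \ref{osc},
\begin{equation}\label{d1}
\sum_jc_j\,\omega_{q_2}(\wI f,B_j)\ls\sum_{k=1}^\infty2^{-kN}
\sum_{Q\in\cD}\ell(Q)^\alpha b_{Q,k}\,\omega_{q_1}(f,B_Q^*).
\end{equation}
Moreover, for $p\in(0,1]$, $k\in\mathbb Z_+$ and $Q\in\cD$,
\begin{equation}\label{d2}
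b_{Q,k}\le\Big(\sum_{R\in\cD_k(Q)}b_R^p\Big)^{1/p}
\ls2^{kn/p}\inf_{B_Q^*}\cM^{(p)}F.
\end{equation}
\end{lemma}

\begin{proof}
Each $j$ contributes to exactly one $b_R$. If this $R$ lies in $\cD_k(Q)$,
then $2^kr_{B_j}\le\ell(Q)$ and $2^kB_j\subset B_Q^*$. Thus \eqref{d1}
follows from Proposition \ref{osc}.

The balls contributing to $b_R$ lie in $B_R^*$ and have measure comparable
to $|R|$. The reverse Minkowski inequality gives
$b_R^p\ls|R|^{-1}\int_{B_R^*}F^p$. The balls $B_R^*$, $R\in\cD_k(Q)$, lie
in $B_Q^*$ and have bounded overlap. Therefore
$\sum_Rb_R^p\ls2^{kn}\fint_{B_Q^*}F^p$, which proves \eqref{d2}.
\end{proof}

We also need a test function. Since $\partial_1^{s+1}|x|^{\alpha-n}$ does
not vanish on the positive $x_1$-axis, we can fix a real
$\psi\in C_c^\infty(\{\frac12<|x|<1\})$ such that
$$\Psi:=I_\alpha\psi\quad\text{satisfies}\quad\partial_1^{s+1}\Psi(0)=1.$$
The function $\Psi$ is smooth with bounded derivatives. Let
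$\psi_B(x):=\psi((x-x_B)/r_B)$.

\begin{lemma}\label{bump}
For all balls $B$ and $B'$, and for $F$ as in \eqref{data},
\begin{align}
\omega(I_\alpha\psi_B,B)&\sim r_B^\alpha|B|,\label{b1}\\
\omega(\psi_B,B')&\ls|B|\min\{1,r_{B'}/r_B\}^N,\label{b2}\\
\sum_jc_j\,\omega(\psi_B,B_j)&\ls|B|\Big(\fint_{3B}F^{n/N}\Big)^{N/n}.
\label{b3}
\end{align}
In particular, if $Y$ satisfies Assumption \ref{scalar} with $p_Y>n/N$,
then $\|\psi_B\|_{\cL_{Y,1,s,1}}\ls|B|/\|\one_B\|_Y$.
\end{lemma}

\begin{proof}
Since $\omega(\Psi,B(0,1))>0$, scaling gives \eqref{b1}. The estimate
\eqref{b2} follows from $\|\psi_B\|_{L^1}\ls|B|$ and \eqref{up}.

Only the balls $B_j$ meeting $B$ contribute to \eqref{b3}. For these,
$B_j\cap3B$ contains a ball of radius $\min\{r_B,r_{B_j}\}$. So \eqref{b2}
gives $\omega(\psi_B,B_j)\ls|B|(\fint_{3B}\one_{B_j})^{N/n}$, and
\eqref{b3} follows from the reverse Minkowski inequality in $L^{n/N}(3B)$.
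The last assertion follows from \eqref{b3} and \eqref{avg}.
\end{proof}

\subsection{Boundedness for General Pairs $(X,Y)$}\label{s32}

The following is the main result of this article.

\begin{theorem}\label{main}
Let $X$ satisfy Assumption \ref{scalar} and $Y$ satisfy Assumption
\ref{vector}. Let $\alpha\in(0,n)$, $d_1,d_2\in(0,1]$, and
$s\in\mathbb Z_+$ with $s+1>\frac n{\min\{p_X,p_Y\}}-n$. Then the following
statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $\wI$ is bounded from $\cL_{Y,1,s,d_1}$ to
$\cL_{X,1,s,d_2}$.
\item[\rm(ii)]
$\|I_\alpha f\|_{\cL_{X,1,s,d_2}}\ls\|f\|_{\cL_{Y,1,s,d_1}}$ for all
$f\in C_c^\infty$.
\item[\rm(iii)] There is a constant $C$ such that, for all $c\in\cC$,
\begin{equation}\label{test}
\big[\{\ell(Q)^\alpha c_Q\}_{Q\in\cD}\big]_Y
\le C\Big\|\sup_{Q\in\cD}c_Q\one_Q\Big\|_X.
\end{equation}
\item[\rm(iv)] There is a constant $C$ such that \eqref{test} holds for all
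$c\in\cC$ with sparse support.
\end{enumerate}
In this case, $\wI$ is bounded from $\cL_{Y,q_1,s,d_1}$ to
$\cL_{X,q_2,s,d_2}$ for every admissible $(q_1,q_2)$.
\end{theorem}

\begin{remark}\label{remmain}
(i) The condition \eqref{test} does not involve $s$, $d_1$ or $d_2$. The
restriction on $s$ is the usual moment condition for atoms of $H_X$ and
$H_Y$.

(ii) Every ball contains a dyadic cube of comparable size. Hence
\eqref{test} for a single cube, together with \eqref{sets}, implies that
\begin{equation}\label{ball2}
r_B^\alpha\|\one_B\|_Y\ls\|\one_B\|_X\quad\text{for every ball }B.
\end{equation}
In general, \eqref{ball2} is not sufficient, and $[\cdot]_Y$ cannot be
replaced by the quasi-norm of $Y$; see Remark \ref{example}.
\end{remark}

The proof uses two lemmas. For a nonnegative sequence
$\mu=\{\mu_Q\}_{Q\in\cD}$, put
$$\widetilde\mu_S:=\sum_{Q\in\cD,\,Q\subset S}
\Big[\frac{\ell(Q)}{\ell(S)}\Big]^\alpha\mu_Q,\qquad S\in\cD.$$

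\begin{lemma}\label{stop}
Let $c\in\cC$, $t>0$, $G:=\sup_Qc_Q\one_Q$ and $G_Q:=(\fint_QG^t)^{1/t}$.
There is a sparse family $\cS\subset\supp c$ such that each $Q\in\supp c$
lies in some $S\in\cS$ with $c_Q\le2^{1/t}G_S$. Moreover, for every $d>0$
and every nonnegative $\mu$,
\begin{align}
\Big(\sum_{S\in\cS}G_S^d\one_S\Big)^{1/d}&\ls\cM^{(t)}G,\label{s1}\\
\sum_Q\ell(Q)^\alpha c_Q\mu_Q
&\ls\sum_{S\in\cS}\ell(S)^\alpha G_S\widetilde\mu_S.\label{s2e}
\end{align}
\end{lemma}

\begin{proof}
Put the maximal cubes of $\supp c$ into $\cS$. For each $S\in\cS$, add the
maximal cubes $Q\in\supp c$ with $Q\subset S$ and $G_Q^t>2G_S^t$, and
iterate. These cubes cover at most half of $S$, so $\cS$ is sparse.

If $S$ is the smallest member of $\cS$ containing $Q\in\supp c$, then
$c_Q\le G_Q\le2^{1/t}G_S$. This also gives \eqref{s2e}. Along the chain of
members of $\cS$ containing a point $x$, the numbers $G_S$ grow
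geometrically and are $\ls\cM^{(t)}G(x)$. This gives \eqref{s1}.
\end{proof}

\begin{lemma}\label{carl}
Let $Y$ satisfy Assumption \ref{vector}, let $d\in(0,1]$, and suppose that
\begin{equation}\label{c1}
\sum_Qb_Q\mu_Q\le K\Big\|\Big(\sum_Qb_Q^d\one_Q\Big)^{1/d}\Big\|_Y
\quad\text{for all }b\in\cC.
\end{equation}
Then, for every $b\in\cC$ with sparse support,
$$\sum_Sb_S\widetilde\mu_S\ls K\Big\|\sup_Sb_S\one_S\Big\|_Y
\qquad\text{and}\qquad\sum_Sb_S\widetilde\mu_S\ls K[b]_Y.$$
\end{lemma}

\begin{proof}
Let $b'_Q:=\sum_{S\supset Q}b_S[\ell(Q)/\ell(S)]^\alpha$, so that
$\sum_Sb_S\widetilde\mu_S=\sum_Qb'_Q\mu_Q$. Since $d\le1$,
$$\sum_Q(b'_Q)^d\one_Q\le\sum_Sb_S^d\sum_{Q\subset S}
\Big[\frac{\ell(Q)}{\ell(S)}\Big]^{\alpha d}\one_Q
=\frac1{1-2^{-\alpha d}}\sum_Sb_S^d\one_S.$$
Apply \eqref{c1} to the finite truncations of $b'$, and then \eqref{sets}
with the disjoint sets $E_S$. This proves the first inequality.

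If $b=\sum_ib^{(i)}$ with $b^{(i)}\in\cC$, then each $b^{(i)}$ has sparse
support. Applying the first inequality to each $b^{(i)}$, summing, and
taking the infimum proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are
immediate. Fix $p$ with $n/N<p<\min\{1,p_X\}$.

\emph{Proof that} (iv) \emph{implies} (i) \emph{and the last assertion.}
Let $(q_1,q_2)$ be admissible and $\|f\|_{\cL_{Y,q_1,s,d_1}}\le1$. By
\eqref{ball2} and \eqref{doubling},
$$\omega(f,B(0,2^k))\le\|\one_{B(0,2^k)}\|_Y=O(2^{k(n/p-\alpha)}).$$
By Lemma \ref{rep}, we may assume that $f\in L^1_*$.

Put $\mu_Q:=\omega_{q_1}(f,B_Q^*)$. By Definition \ref{defL} and
\eqref{sets}, $\mu$ satisfies \eqref{c1} with $d=d_1$ and $K\ls1$. Let
$c\in\cC$, and let $G$ and $\cS$ be as in Lemma \ref{stop} with $t=p$.
Using in turn \eqref{s2e}, Lemma \ref{carl}, (iv) and \eqref{s1}, we obtain
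\begin{align*}
\sum_Q\ell(Q)^\alpha c_Q\mu_Q
&\ls\big[\{\ell(S)^\alpha G_S\}_{S\in\cS}\big]_Y
\ls\Big\|\sup_{S\in\cS}G_S\one_S\Big\|_X\\
&\ls\|\cM^{(p)}G\|_X\ls\Big\|\sup_Qc_Q\one_Q\Big\|_X.
\end{align*}
Now take any family as in \eqref{data}, and apply this estimate to the
sequence $\{b_{Q,k}\}_Q$. By \eqref{d1} and \eqref{d2},
$$\sum_jc_j\,\omega_{q_2}(\wI f,B_j)
\ls\sum_{k=1}^\infty2^{-k(N-n/p)}\|\cM^{(p)}F\|_X\ls\|F\|_X.$$
Thus $\|\wI f\|_{\cL_{X,q_2,s,d_2}}\le\|\wI f\|_{\cL_{X,q_2,s,1}}\ls1$.

\emph{Proof that} (ii) \emph{implies} (iii). Fix $c\in\cC$. By Remark
\ref{env}, $b\mapsto[\{|b_Q|\}_Q]_Y$ is a seminorm on
$\mathbb R^{\supp c}$. The Hahn--Banach theorem gives a linear functional
$b\mapsto\sum_Qb_Q\lambda_Q$ which is dominated by this seminorm and equals
it at $\{\ell(Q)^\alpha c_Q\}_Q$. Put $\mu_Q:=|\lambda_Q|$ on $\supp c$ and
$\mu_Q:=0$ elsewhere. Then $\mu$ satisfies \eqref{c1} with $d=K=1$. With
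$G$ and $\cS$ as in Lemma \ref{stop} for $t=p$, we get
\begin{equation}\label{HB}
\big[\{\ell(Q)^\alpha c_Q\}_Q\big]_Y\le\sum_Q\ell(Q)^\alpha c_Q\mu_Q
\ls\sum_{S\in\cS}\ell(S)^\alpha G_S\widetilde\mu_S.
\end{equation}

For $\varepsilon\in\{-1,1\}^{\cS}$, define
$$f_\varepsilon:=\sum_{S\in\cS}\varepsilon_S
\frac{\widetilde\mu_S}{|S|}\psi_{B_S}\in C_c^\infty.$$
Take any family as in \eqref{data} and put
$h_S:=(\fint_{B_S^*}F^{n/N})^{N/n}$. Then $h_S\le\cM^{(n/N)}F$ on $S$. By
\eqref{b3}, Lemma \ref{carl} and $n/N<p_Y$,
$$\sum_jc_j\,\omega(f_\varepsilon,B_j)\ls\sum_{S\in\cS}h_S\widetilde\mu_S
\ls\|\cM^{(n/N)}F\|_Y\ls\|F\|_Y.$$
Hence $\|f_\varepsilon\|_{\cL_{Y,1,s,d_1}}\ls1$. By (ii),
$\|I_\alpha f_\varepsilon\|_{\cL_{X,1,s,d_2}}\ls1$, uniformly in
$\varepsilon$ and $c$.

Let $\mathbb E$ denote the average over all $\varepsilon$. Since
$\omega(\cdot,B_S)$ is a seminorm, \eqref{b1} gives
$$\mathbb E\,\omega(I_\alpha f_\varepsilon,B_S)
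\ge\omega\big(\mathbb E[\varepsilon_SI_\alpha f_\varepsilon],B_S\big)
=\frac{\widetilde\mu_S}{|S|}\,\omega(I_\alpha\psi_{B_S},B_S)
\sim\ell(S)^\alpha\widetilde\mu_S.$$
By Definition \ref{defL} and \eqref{s1}, the right side of \eqref{HB} is
therefore at most a constant times
$$\mathbb E\sum_{S\in\cS}G_S\,\omega(I_\alpha f_\varepsilon,B_S)
\ls\Big\|\Big(\sum_{S\in\cS}G_S^{d_2}\one_{B_S}\Big)^{1/d_2}\Big\|_X
\ls\|\cM^{(p)}G\|_X\ls\|G\|_X.$$
This is \eqref{test}, and the proof is complete.
\end{proof}

For Banach spaces $Y$, the criterion can be stated without cubes. Let
$$\cM_\alpha^{(p)}G(x):=\sup_{B\ni x}|B|^{\alpha/n}
\Big(\fint_B|G|^p\Big)^{1/p}.$$

\begin{theorem}\label{factor}
Under the hypotheses of Theorem \ref{main}, let $p\in(0,\min\{1,p_X\})$.
Then the following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] $\cM_\alpha^{(p)}$ is bounded from $X$ to $Y$.
\item[\rm(b)] $X\hookrightarrow Y\cdot M_p^{n/\alpha}$, that is, each
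$G\in X$ can be written as $G=gh$ with
$\|g\|_Y\|h\|_{M_p^{n/\alpha}}\ls\|G\|_X$.
\item[\rm(c)] $\|\sum_Q\ell(Q)^\alpha c_Q\one_Q\|_Y
\ls\|\sup_Qc_Q\one_Q\|_X$ for all $c\in\cC$.
\end{enumerate}
They imply that $\wI$ is bounded from $\cL_{Y,1,s,d_1}$ to
$\cL_{X,1,s,d_2}$. If $\|\cdot\|_Y$ is a norm, they are equivalent to this
boundedness.
\end{theorem}

Inequalities of type (c) for weighted Lebesgue spaces go back to
Str\"omberg and Wheeden \cite{SW}. The use of a Morrey factor as a
sufficient condition is familiar from the Fefferman--Phong and Olsen
inequalities \cite{Fe,Ol,SST}.

\begin{proof}
(a)$\Rightarrow$(b). For $G\ne0$, take $g:=\cM_\alpha^{(p)}G$ and $h:=G/g$.
On any ball $B$, we have $g\ge|B|^{\alpha/n}(\fint_B|G|^p)^{1/p}$. Hence
$\|h\|_{M_p^{n/\alpha}}\le1$.

(b)$\Rightarrow$(c). Apply Lemma \ref{stop} with $2t<\min\{p,p_Y\}$. Write
$G=gh$ with $\|h\|_{M_p^{n/\alpha}}\le1$ and $\|g\|_Y\ls\|G\|_X$. The
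Cauchy--Schwarz inequality gives $\ell(S)^\alpha G_S\ls\inf_S\cM^{(2t)}g$.
Therefore
$$\sum_Q\ell(Q)^\alpha c_Q\one_Q
\ls\sum_{S\in\cS}G_S\sum_{Q\subset S}\ell(Q)^\alpha\one_Q
\ls\sum_{S\in\cS}\Big(\inf_S\cM^{(2t)}g\Big)\one_S.$$
By \eqref{sets}, the $Y$-quasi-norm of the last sum is
$\ls\|\cM^{(2t)}g\|_Y\ls\|G\|_X$.

(c)$\Rightarrow$(a). For $G\in X$, put $c_Q:=\inf_Q\cM^{(p)}G$. If
$x\in B\cap Q$ and $r_B\le\ell(Q)<2r_B$, then $B\cup Q$ lies in a ball of
comparable size, so $(\fint_B|G|^p)^{1/p}\ls c_Q$. Thus
$\cM_\alpha^{(p)}G\ls\sum_Q\ell(Q)^\alpha c_Q\one_Q$. Applying (c) to
finite truncations and passing to the limit, we get
$\|\cM_\alpha^{(p)}G\|_Y\ls\|\cM^{(p)}G\|_X\ls\|G\|_X$.

Finally, (c) implies \eqref{test}, and the two coincide when $\|\cdot\|_Y$
is a norm. Theorem \ref{main} then gives the remaining assertions.
\end{proof}

\begin{corollary}\label{product}
Under the hypotheses of Theorem \ref{main}, suppose that
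$\|G\|_X\sim\inf\{\|g\|_Y\|h\|_Z:G=gh\}$, where $Z$ satisfies Assumption
\ref{scalar}. Then $\wI$ is bounded from $\cL_{Y,1,s,d_1}$ to
$\cL_{X,1,s,d_2}$ if and only if $|B|^{\alpha/n}\ls\|\one_B\|_Z$ for all
balls $B$.
\end{corollary}

\begin{proof}
The necessity follows from \eqref{ball2} and
$\|\one_B\|_X\ls\|\one_B\|_Y\|\one_B\|_Z$. Conversely, the condition and
\eqref{avg} give $Z\hookrightarrow M_p^{n/\alpha}$ for small $p$. So
Theorem \ref{factor}(b) holds.
\end{proof}

\subsection{The Pair $(X,X^\beta)$ and the Optimal Range of $s$}
\label{s33}

Condition \eqref{ball} is the case $Y=X^\beta$ and
$Z=X^{\beta/(\beta-1)}$ of Corollary \ref{product}. For this pair, we can
also drop Assumption \ref{vector} and lower $s$.

\begin{theorem}\label{power}
Let $X$ satisfy Assumption \ref{scalar}. Let $\alpha\in(0,n)$,
$\beta\in(1,\infty)$ and $d_1,d_2\in(0,1]$, and let $s\in\mathbb Z_+$
satisfy
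\begin{equation}\label{range}
\begin{cases}
s+1>\alpha+\dfrac n{\beta p_X}-n,\\[8pt]
s+1>\dfrac{\alpha\beta}{\beta-1}(1-p_X)\quad\text{in case }\beta p_X>1.
\end{cases}
\end{equation}
Then $\wI$ is bounded from $\cL_{X^\beta,1,s,d_1}$ to $\cL_{X,1,s,d_2}$ if
and only if \eqref{ball} holds. In this case, it is bounded from
$\cL_{X^\beta,q_1,s,d_1}$ to $\cL_{X,q_2,s,d_2}$ for every admissible
$(q_1,q_2)$.
\end{theorem}

\begin{remark}
The second line of \eqref{range} is automatic if $\alpha\le1$ or $p_X\ge1$.
In \cite[Theorem 3.8]{CJY}, one has $\alpha<1$, $d<\min\{1/\beta,p_X\}$,
$s\ge n-1$ and $s+1>\alpha+n/d-n$. Hence Theorem \ref{power}, with
$d_1=\beta d$ and $d_2=d$, contains that theorem. For $\alpha<1$ and under
Assumption \ref{vector}, the sufficiency of \eqref{ball} was proved in
\cite[Theorem 3.10(ii)]{CJY} with $\min\{d,p_X\}$ in place of $p_X$ in the
first line of \eqref{range}.
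\end{remark}

In the rest of this subsection, let $a:=\frac{\alpha\beta}{\beta-1}$. Then
$\alpha=a(1-1/\beta)$, and \eqref{ball} reads $r_B^a\ls\|\one_B\|_X$.

\begin{proof}[Proof of Theorem \ref{power}]
We first prove the necessity. The space $X^\beta$ satisfies Assumption
\ref{scalar} with index $\beta p_X$, and $\beta p_X>n/N$ by \eqref{range}.
So Lemma \ref{bump} gives
$$\frac{r_B^\alpha|B|}{\|\one_B\|_X}
\ls\|I_\alpha\psi_B\|_{\cL_{X,1,s,d_2}}
\ls\|\psi_B\|_{\cL_{X^\beta,1,s,1}}
\ls\frac{|B|}{\|\one_B\|_X^{1/\beta}},$$
which is \eqref{ball}.

Now assume \eqref{ball} and let $\|f\|_{\cL_{X^\beta,q_1,s,d_1}}\le1$. By
\eqref{doubling}, $\omega(f,B(0,2^k))=O(2^{kD})$ for every
$D>n/(\beta p_X)$. By \eqref{range} and Lemma \ref{rep}, we may assume that
$f\in L^1_*$.

Choose $p<p_*:=\min\{1,p_X\}$ and $\theta\in(\max\{p,1/\beta\},1)$ such
that
$$\sigma:=\frac{n\theta}p+a(1-\theta)<N.$$
To see that this is possible, let $p\to p_*$ and
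$\theta\to\max\{p_*,1/\beta\}$. Then $\sigma$ tends to
$\alpha+n/(\beta p_X)$ if $\beta p_X\le1$, and to $n+a(1-p_*)$ otherwise.
In each case, the limit is less than $N$ by \eqref{range}.

Take a family as in \eqref{data} with $\|F\|_X=1$, and put $G:=\cM^{(p)}F$.
By \eqref{avg} and \eqref{ball}, $\inf_{B_Q^*}G\ls\ell(Q)^{-a}$. We use
\eqref{d2} at two scales. With $k=0$, it gives $b_R\ls\ell(R)^{-a}$. For
general $k$ and $x\in B_Q^*$, it gives
$$\Big(\sum_{R\in\cD_k(Q)}b_R^p\Big)^{1/p}
\ls2^{kn/p}\min\{G(x),\ell(Q)^{-a}\}.$$
Since $p\le\theta\le1$, we have
$\|\cdot\|_{\ell^1}\le\|\cdot\|_{\ell^p}^p\|\cdot\|_{\ell^\infty}^{1-p}
\le\|\cdot\|_{\ell^p}^\theta\|\cdot\|_{\ell^\infty}^{1-\theta}$. Hence, for
$x\in B_Q^*$,
$$\ell(Q)^\alpha b_{Q,k}\ls2^{k\sigma}
\min\big\{\ell(Q)^{a(\theta-1/\beta)}G(x)^\theta,\
\ell(Q)^{-a/\beta}\big\}.$$
As a function of $\ell(Q)$, this minimum equals $G(x)^{1/\beta}$ at
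$G(x)^{-1/a}$ and decays like a power on both sides. Each $x$ lies in
boundedly many $B_Q^*$ of each size. Therefore
$$\Big(\sum_Q[\ell(Q)^\alpha b_{Q,k}]^{d_1}\one_{B_Q^*}\Big)^{1/d_1}
\ls2^{k\sigma}G^{1/\beta}.$$
Since $\|G^{1/\beta}\|_{X^\beta}=\|G\|_X^{1/\beta}\ls1$, Definition
\ref{defL} and \eqref{d1} yield
$$\sum_jc_j\,\omega_{q_2}(\wI f,B_j)\ls\sum_{k=1}^\infty2^{-k(N-\sigma)}
\ls1.$$
Thus $\|\wI f\|_{\cL_{X,q_2,s,d_2}}\le\|\wI f\|_{\cL_{X,q_2,s,1}}\ls1$, as
required.
\end{proof}

Next, we show that neither line of \eqref{range} can be relaxed. By
\eqref{doubling}, condition \eqref{ball} forces $p_X\le n/a$, so only these
indices matter.

\begin{theorem}\label{sharp}
Let $\alpha\in(0,n)$, $\beta\in(1,\infty)$ and $p\in(0,n/a]$. Suppose that
$s\in\mathbb Z_+$ violates \eqref{range} with $p_X=p$. Then there is a
space $X$ satisfying \eqref{ball} and Assumption \ref{scalar} with $p_X=p$
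such that, for all $d_1,d_2\in(0,1]$, $\wI$ is not bounded from
$\cL_{X^\beta,1,s,d_1}$ to $\cL_{X,1,s,d_2}$.
\end{theorem}

We need an elementary estimate for evenly spread sets.

\begin{lemma}\label{lattice}
Split a fixed cube $Q_0$ into $m^n$ congruent cubes. Place in each of them
a ball of radius $\rho$, or in each a cube of edge length $\rho$, and let
$E$ be the union of these pieces. Then, for $0<r\le u<\infty$,
$$\|\one_E\|_{M^u_r}\ls\max\{\rho^{n/u},|E|^{1/r}\},$$
uniformly in $m$, $\rho$, and $r$ in compact subsets of $(0,u]$.
\end{lemma}

\begin{proof}
We estimate $|B|^{1/u-1/r}|E\cap B|^{1/r}$. If $r_B\le\ell(Q_0)/m$, then
$B$ meets boundedly many pieces, and the quantity is at most
$|E\cap B|^{1/u}\ls\rho^{n/u}$. If $\ell(Q_0)/m<r_B\le\ell(Q_0)$, then
$|E\cap B|\ls|E||B|$, and the quantity is $\ls|E|^{1/r}$. For larger balls,
the same bound holds because $1/u-1/r\le0$.
\end{proof}

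\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Case 1: the first line of \eqref{range} fails.} Then
$e:=n/(N-\alpha)\ge\beta p$. Let $p_1:=\max\{n/a,e\}$ and
$X:=L^p\cap L^{p_1}$. This space satisfies Assumption \ref{scalar} with
$p_X=p$. It satisfies \eqref{ball} because $p\le n/a\le p_1$. Also,
$X^\beta\hookrightarrow L^e$. Let
$$f_m:=\sum_{k=1}^m2^{k(s+1-\alpha)}\psi(2^{-k}\cdot),
\qquad\text{where }s+1-\alpha=\frac ne-n.$$

If $e>1$, the disjointness of the supports gives
$\|f_m\|_{L^{e'}}\sim m^{1/e'}$, with $e'=e/(e-1)$. Hence
$\sum_jc_j\omega(f_m,B_j)\le\int F|f_m|\ls m^{1/e'}\|F\|_{L^e}$. If
$e\le1$, then \eqref{b2} and $0<n/e<N$ give
$$\omega(f_m,B)\ls\sum_{k\in\mathbb Z}2^{kn/e}\min\{1,2^{-k}r_B\}^N
\ls|B|^{1/e}.$$
The reverse Minkowski inequality then gives
$\sum_jc_j\omega(f_m,B_j)\ls\|F\|_{L^e}$. In both cases,
$\|f_m\|_{\cL_{X^\beta,1,s,1}}=o(m)$.

On the other hand, $I_\alpha f_m=\sum_{k=1}^m2^{k(s+1)}\Psi(2^{-k}\cdot)$.
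So $\partial_1^{s+1}I_\alpha f_m(0)=m$ and
$|\nabla^{s+2}I_\alpha f_m|\ls1$. By \eqref{low},
$\omega(I_\alpha f_m,B(0,1))\gtrsim m$ for large $m$. Thus $\wI$ is not
bounded.

\emph{Case 2: the first line of \eqref{range} holds and $s+1\le a(1-p)$.}
Let $X$ be the following variant of the grand Morrey spaces of Meskhi
\cite{Me}:
$$\|g\|_X:=\sup_{0<\varepsilon<p/2}\varepsilon
\|g\|_{M^{n/a}_{p-\varepsilon}}.$$
It is a ball quasi-Banach function space with $\|\one_B\|_X\sim r_B^a$, so
\eqref{ball} holds.

To check Assumption \ref{scalar}, let $t<p$ and $\varepsilon_0:=(p-t)/2$.
For $\varepsilon\le\varepsilon_0$, the operator $\cM^{(t)}$ is bounded on
$M^{n/a}_{p-\varepsilon}$ uniformly in $\varepsilon$. Indeed, given a ball
$B$, the part $g\one_{2B}$ is handled by the maximal theorem in
$L^{(p-\varepsilon)/t}$, whose exponent stays in a compact subset of
$(1,\infty)$. For the other part,
$\cM^{(t)}(g\one_{\rn\setminus2B})\ls
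r_B^{-a}\|g\|_{M^{n/a}_{p-\varepsilon}}$ on $B$. By the H\"older
inequality, the terms with $\varepsilon>\varepsilon_0$ are dominated by a
constant times the term with $\varepsilon=\varepsilon_0$. Thus Assumption
\ref{scalar} holds with $p_X=p$.

Since $\beta p>n/N$, Lemma \ref{bump} gives $\psi\in\cL_{X^\beta,1,s,1}$.
It remains to show that $\Psi\notin\cL_{X,1,s,d_2}$. Fix a cube $Q_0$ on
which $\partial_1^{s+1}\Psi\ge\frac12$. For small $\rho$, let
$E=\bigcup_jB_j$ be a union of balls of radius $\rho$ as in Lemma
\ref{lattice}, with $m$ chosen so that
$$|E|\sim\big[\rho^a\log(1/\rho)\big]^p.$$
This is possible because the right side tends to $0$ and, as $ap\le n$, is
much larger than $\rho^n$. Since
$\frac1{p-\varepsilon}\ge\frac1p+\frac\varepsilon{p^2}$,
$$\sup_\varepsilon\varepsilon|E|^{1/(p-\varepsilon)}
\ls\frac{|E|^{1/p}}{\log(1/|E|)}\sim\rho^a.$$
Hence $\|\one_E\|_X\ls\rho^a$ by Lemma \ref{lattice}. By \eqref{low},
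$$\sum_j\omega(\Psi,B_j)\gtrsim|E|\rho^{s+1}\ge|E|\rho^{a(1-p)}.$$
The balls are disjoint, so
$\|\Psi\|_{\cL_{X,1,s,d_2}}\gtrsim|E|\rho^{-ap}\sim[\log(1/\rho)]^p$.
Letting $\rho\to0$ completes the proof.
\end{proof}

\section{Applications}\label{s4}

We now evaluate the criterion for Morrey spaces (Subsection \ref{s41}) and
for weighted Lebesgue spaces (Subsection \ref{s42}). In both,
$\alpha\in(0,n)$ and $d_1,d_2\in(0,1]$.

\subsection{Morrey Spaces}\label{s41}

The space $M^p_r$ satisfies Assumption \ref{vector} with index $r$; see
\cite[Lemma 2.5]{TX}. Its quasi-norm is not absolutely continuous when
$r<p$. The sufficiency in the next theorem, for $r_2/p_2=r_1/p_1$ and
suitable $s$, $d_1$, $d_2$, is \cite[Theorem 4.3]{CJY}. The same two
conditions govern $I_\alpha$ between Banach Morrey spaces themselves
\cite{Ad,Ol,SST}.

\begin{theorem}\label{morrey}
Let $0<r_i\le p_i<\infty$ for $i=1,2$, $X:=M^{p_1}_{r_1}$,
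$Y:=M^{p_2}_{r_2}$, and $s\in\mathbb Z_+$ with
$s+1>\frac n{\min\{r_1,r_2\}}-n$. Then $\wI$ is bounded from
$\cL_{Y,1,s,d_1}$ to $\cL_{X,1,s,d_2}$ if and only if
$$\frac1{p_1}-\frac1{p_2}=\frac\alpha n\qquad\text{and}\qquad
\frac{r_2}{p_2}\le\frac{r_1}{p_1}.$$
\end{theorem}

\begin{proof}
Assume the two conditions and let $\beta:=p_2/p_1$. Then
$X^\beta=M^{p_2}_{\beta r_1}\hookrightarrow Y$, so
$\cL_{Y,1,s,d_1}\hookrightarrow\cL_{X^\beta,1,s,d_1}$. Moreover,
$\frac{\alpha\beta}{\beta-1}=\frac n{p_1}\le\frac n{r_1}<N$. This gives
both \eqref{ball} and \eqref{range} with $p_X=r_1$, and Theorem \ref{power}
applies.

Conversely, if $\wI$ is bounded, then \eqref{test} holds, and \eqref{ball2}
gives the first condition. Let $E\subset[0,1)^n$ be a union of dyadic cubes
of edge length $\rho$ as in Lemma \ref{lattice}, with $m$ a power of $2$
such that $|E|\sim\rho^{nr_1/p_1}$. Then $\|\one_E\|_X\ls\rho^{n/p_1}$.

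Let $b\in\cC$ be supported on these cubes and $H:=\sum_Qb_Q\one_Q$. We have
$\|H\|_{L^{r_2}}\ls\|H\|_Y$ and $\|H\|_{L^\infty}\ls\rho^{-n/p_2}\|H\|_Y$.
Hence $\int H\ls\Lambda\|H\|_Y$, where
$$\Lambda:=|E|^{1-1/r_2}\ \text{ if }r_2\ge1,\qquad
\Lambda:=\rho^{-n(1-r_2)/p_2}\ \text{ if }r_2<1.$$
Since $\int H$ is additive in $b$, it follows that $\int H\ls\Lambda[b]_Y$.

Now \eqref{test}, with $c_Q=1$ on these cubes, gives
$\rho^\alpha|E|\ls\Lambda\rho^{n/p_1}$, that is,
$|E|\ls\Lambda\rho^{n/p_2}$. For either value of $\Lambda$, this means
$|E|\ls\rho^{nr_2/p_2}$. Letting $\rho\to0$, we obtain
$r_2/p_2\le r_1/p_1$.
\end{proof}

\subsection{Weighted Lebesgue Spaces}\label{s42}

Let $w$ and $v$ be $A_\infty$ weights, and fix $\kappa>1$ such that both
lie in the Muckenhoupt class $A_\kappa$. Write $w(E):=\int_Ew$ and
$\|f\|_{L^p_w}:=(\int|f|^pw)^{1/p}$. By \cite{AJ}, $L^p_w$ satisfies
Assumption \ref{vector} with index $p/\kappa$. We also use the standard
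estimate
\begin{equation}\label{ainf}
(|E|/|Q|)^\kappa\ls w(E)/w(Q)\quad\text{for }E\subset Q,
\end{equation}
and the same estimate for $v$. For $w=1$ and $1<q<p$, the criterion below
is related to the trace inequalities of \cite{COV}.

\begin{theorem}\label{weighted}
Let $p,q\in(0,\infty)$ and $s\in\mathbb Z_+$ with
$s+1>\frac{n\kappa}{\min\{p,q\}}-n$. Put $\bar q:=\max\{1,q\}$, and define
$\nu\in(0,\infty]$ by $\frac1\nu:=\max\{0,\frac1{\bar q}-\frac1p\}$. Then
$\wI$ is bounded from $\cL_{L^q_v,1,s,d_1}$ to $\cL_{L^p_w,1,s,d_2}$ if and
only if
$$\{A_Q\}_{Q\in\cD}\in\ell^\nu(\cD),\qquad\text{where }
A_Q:=\frac{\ell(Q)^\alpha\,v(Q)^{1/q}}{w(Q)^{1/p}}.$$
\end{theorem}

\begin{proof}
Let $b,c\in\cC$ be supported on a sparse family $\cS$. By \eqref{ainf},
\eqref{sets} and Remark \ref{env},
$$\Big\|\sup_Sc_S\one_S\Big\|_{L^p_w}
\sim\big\|\{c_Sw(S)^{1/p}\}_S\big\|_{\ell^p},\qquad
[b]_{L^q_v}\sim\big\|\{b_Sv(S)^{1/q}\}_S\big\|_{\ell^{\bar q}}.$$
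The norm of multiplication by $\{A_S\}_{S\in\cS}$ from $\ell^p$ to
$\ell^{\bar q}$ is $\|\{A_S\}_{S\in\cS}\|_{\ell^\nu}$. So Theorem
\ref{main}(iv) says that these $\ell^\nu$-norms are bounded uniformly over
all finite sparse families. This proves the theorem if $\nu=\infty$, and
the sufficiency in all cases.

Let $\nu<\infty$. It remains to show that every finite
$\mathcal F\subset\cD$ contains a sparse family $\cS$ with
$\sum_{\mathcal F}A_Q^\nu\ls\sum_\cS A_S^\nu$. Put
$\tau_Q:=v(Q)^{\bar q/q}/w(Q)$, so that
$$A_Q^\nu=\ell(Q)^{\alpha\nu}\,\tau_Q^{\nu/\bar q}\,w(Q).$$
Build $\cS\subset\mathcal F$ as in Lemma \ref{stop}, with the stopping rule
$\tau_Q>L\tau_S$. Since $\bar q/q\ge1$, the maximal cubes $Q$ selected
inside $S$ satisfy
$$\sum_Qw(Q)\le\frac1{L\tau_S}\sum_Qv(Q)^{\bar q/q}\le\frac{w(S)}L.$$
By \eqref{ainf}, $\cS$ is sparse if the constant $L>1$ is large enough.
Each $Q\in\mathcal F$ lies in some $S\in\cS$ with $\tau_Q\le L\tau_S$.
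Hence
$$\sum_{Q\in\mathcal F}A_Q^\nu\ls\sum_{S\in\cS}\tau_S^{\nu/\bar q}
\sum_{Q\subset S}\ell(Q)^{\alpha\nu}w(Q)\ls\sum_{S\in\cS}A_S^\nu,$$
which completes the proof.
\end{proof}

\begin{remark}\label{example}
Let $0<q<p<n/\alpha$, $w:=1$ and $v(x):=|x|^\gamma$, where
$\frac{n+\gamma}q=\frac np-\alpha$. Then $\gamma\in(-n,0)$ and
$v(B)\ls r_B^{n+\gamma}$, so \eqref{ball2} holds for $X=L^p$ and $Y=L^q_v$.
Also, $A_Q\sim1$ on the sparse family $\{[0,2^k)^n\}_{k\in\mathbb Z}$. By
Theorem \ref{weighted}, $\wI$ is bounded exactly when $p\le1$.

Thus, for $p>1$, the single-ball condition \eqref{ball2} is not sufficient.
For $p\le1$, the operator is bounded although Theorem \ref{factor}(c) fails
on this family, because $\ell^p\not\subset\ell^q$. So $[\cdot]_Y$ cannot be
replaced by the quasi-norm of $Y$ in Theorem \ref{main}.
\end{remark}

\end{document}
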